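\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\g{\mathfrak g}
\def\supp{\operatorname{supp}}
\def\mult{\operatorname{mult}}
\def\lev{\operatorname{lev}}
\begin{document}

\title[Affine Lie algebras and the Martin boundary of tensor powers]{Affine Lie algebras and the Martin boundary of tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Martin boundary of the graph of tensor powers of an integrable highest weight module of an affine Lie algebra. It is the one-point compactification of an explicit polyhedron, and modulo the null root it is the closed alcove. The main step is a ratio limit theorem for multiplicities which holds for every symmetrizable Kac-Moody algebra and every finite limiting velocity, walls and faces included.
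\end{abstract}

\maketitle

\section{Introduction}
In \cite{VK}, A. Vershik and S. Kerov find all the sequences of Young diagrams along which the normalized characters of the symmetric groups converge. For diagrams with a bounded number of rows, this describes the Martin boundary of the graph of tensor powers of the vector representation of $\mathfrak{sl}_d$. For a finite dimensional module of a simple Lie algebra, the minimal boundary is the dominant part of the weight polytope. This is due to D. Handelman \cite{Ha}, and was made explicit by C. Lecouvey and P. Tarrago \cite{LT}. Related boundaries are computed in \cite{Bi,Co}, and asymptotics of the multiplicities in \cite{Du,TZ,PR}.

In \cite{LLP}, C. Lecouvey, E. Lesigne and M. Peign\'e study the corresponding Markov chains for an integrable highest weight module $V=V(\omega)$ of a symmetrizable Kac-Moody algebra. They obtain asymptotic results for multiplicities when the drift is interior to the Weyl chamber. All these chains have the same Martin kernel
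$$K_{n,\lambda}(k,\mu)=\frac{[V(\mu)\otimes V^{\otimes(n-k)}:V(\lambda)]}{[V^{\otimes n}:V(\lambda)]}.$$
The problem of Vershik and Kerov is then to find all the sequences $(\lambda_n)$ along which this kernel converges as $n\to\infty$, together with the limits. To our knowledge it has not been solved for any infinite dimensional Kac-Moody algebra. There are two difficulties. The weights $\lambda_n$ may approach walls and faces at an arbitrary speed, where the usual local limit theorems do not apply. Moreover a vertex has infinitely many successors, so that mass can escape to infinity.

Here we solve the problem for all affine Lie algebras, twisted or not, and all nontrivial $V(\omega)$. The kernel converges towards a harmonic function if and only if $\lambda_n/n$ converges, and the limit is then a normalized character. If $\lambda_n/n$ goes to infinity, all the mass escapes. The convergence towards a normalized character is proved for every symmetrizable Kac-Moody algebra, under the sole assumption that $\lambda_n/n$ converges. In indefinite type we do not treat the sequences for which $\lambda_n/n$ is unbounded.

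The proof needs multiplicities only on the exponential scale. We cut $V^{\otimes n}$ into blocks of $k$ factors. The highest weights of the blocks are independent under a measure defined by a character, and conditioning on an event of subexponential probability does not change their average law. This last principle is the one behind I. Csisz\'ar's conditional limit theorem \cite{Cs}. Most of the work consists in proving the required lower bound at each individual highest weight.

Here is the plan. Section \ref{algebra} collects facts on Kac-Moody algebras and their characters. In section \ref{chains} we introduce the Markov chains and parametrize them by their drift. Section \ref{estimates} contains the estimates on multiplicities, and section \ref{martin} the main theorems. In section \ref{alcoves} we treat the chain obtained by projecting modulo the null root.

\section{Kac-Moody algebras and their characters}\label{algebra}
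Let $\g$ be the Kac-Moody algebra of an indecomposable symmetrizable generalized Cartan matrix indexed by $I$. Our reference is \cite{Kac}. We denote by $e_i,f_i$ the Chevalley generators, by $\alpha_i$ the simple roots, by $W$ the Weyl group and by $P_+$ the set of dominant integral weights. The numbers $\lambda(i)=\langle\lambda,\alpha_i^\vee\rangle$ are the \emph{labels} of $\lambda$. We identify $\beta\in\R^I$ with $\sum\beta_i\alpha_i$, and we let $|\beta|=\sum\beta_i$ and $t^\beta=\prod t_i^{\beta_i}$, with $0^0=1$. For $J\subset I$, $\R^J$ is the set of vectors supported in $J$.

All modules are integrable and belong to the category $\mathcal O$. They are therefore direct sums of irreducible modules $V(\lambda)$, $\lambda\in P_+$.

\medskip
\paragraph{\bf Tensor products}
The restricted dual of $V(\mu)$ is the $U(\mathfrak n_+)$-module with one generator and the relations $e_i^{\mu(i)+1}=0$ \cite[Corollary 10.4]{Kac}. As in \cite{PRV}, it follows that for any module $X$ the space of highest weight vectors of weight $\mu+\nu$ in $V(\mu)\otimes X$ is isomorphic to
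\begin{equation}\label{prv}
\{x\in X_\nu: e_i^{\mu(i)+1}x=0 \text{ for all } i\in I\}.
\end{equation}
Taking for $x$ an extremal vector, one gets for $\mu,\kappa\in P_+$ and $w\in W$
\begin{equation}\label{extremal}
\mu+w\kappa\in P_+\ \Longrightarrow\ V(\mu+w\kappa)\subset V(\mu)\otimes V(\kappa).
\end{equation}

For $J\subset I$, let $\g_J$ be generated by the Cartan subalgebra and the $e_i,f_i$, $i\in J$. We denote by $W_J$ its Weyl group, by $\Phi_J^+$ its set of positive roots and by $V_J(\lambda)$ its irreducible module with highest weight $\lambda$.

\begin{lem}\label{levi}
For $\mu\in P_+$, the $\g_J$-module $V(\mu)$ is a quotient of $\mathcal T\otimes V_J(\mu)$, where $\mathcal T$ is the tensor algebra of $\bigoplus_{i\notin J}V_J(-\alpha_i)$.
\end{lem}
\begin{proof}
Let $\mathfrak u$ be the ideal of $\mathfrak n_-$ generated by the $f_i$, $i\notin J$. As a Lie algebra it is generated by the spaces $\operatorname{ad}U(\g_J)f_i\simeq V_J(-\alpha_i)$, and $V(\mu)=U(\mathfrak u)V_J(\mu)$.
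\end{proof}

\paragraph{\bf Characters}
We fix $\omega\in P_+$ having a nonzero label, and let $V=V(\omega)$. As in \cite{LT}, a set $J\subset I$ is \emph{admissible} if each of its connected components in the Dynkin diagram contains a node $i$ with $\omega(i)>0$. The empty set is admissible.

If $\omega-\beta$ is a weight of $V$, then $\supp\beta$ is admissible \cite[Lemma 11.2]{Kac}. Conversely, if $i_1,\dots,i_p$ is a path of distinct nodes with $\omega(i_1)>0$, then $\omega-\alpha_{i_1}-\dots-\alpha_{i_p}$ is a weight. So, for $J$ admissible, the $\beta$ such that $\omega-\beta$ is a weight of $V_J(\omega)$ generate $\Z^J$.

For $t\in\R_+^I$ with support $J$, and $\lambda$ with nonnegative integer labels on $J$, we let
$$S_\lambda(t)=\sum_\beta\dim V_J(\lambda)_{\lambda-\beta}\,t^\beta\in[1,\infty].$$
For $\lambda\in P_+$, one may replace $V_J(\lambda)$ by $V(\lambda)$ in this sum. Our set of parameters is
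$$T=\{t\in[0,1]^I:\ \supp t\text{ is admissible and }S_\omega(t)<\infty\}.$$

\begin{lem}\label{conv}
Let $t\in T$, $J=\supp t$ and $J_0=\{i:t_i=1\}$. Then
\begin{enumerate}
\item $J_0$ is of finite type,
\item $S_\omega$ is finite on a neighbourhood of $t$ in $\R^J$,
\item for every $\eta>0$ there is $C_\eta$ such that $S_\lambda(t)\le C_\eta\exp(\eta\sum_{i\in J}\lambda(i))$ for all $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply \cite[Proposition 11.10]{Kac} to each component of $J$. For $t'$ with support $J$, it says that $S_\omega(t')$ is finite if and only if $\sum_{\alpha\in\Phi_J^+}\mult(\alpha)t'^\alpha$ is. In particular $\Phi^+_{J_0}$ is finite, which is (1).

Choose a real $h$ in the Cartan subalgebra with $t_i=e^{-\alpha_i(h)}$ for $i\in J$. By (1), $h$ is interior to the Tits cone of $\g_J$. Hence $\sum_{w\in W_J}\det(w)(zt)^{\rho-w\rho}$ is holomorphic in $z$ on a disc of radius greater than $1$ \cite[Propositions 3.12 and 10.6]{Kac}. Its quotient by $\prod_{\alpha\in\Phi^+_{J_0}}(1-z^{|\alpha|})$ is meromorphic there. For $|z|<1$ the denominator identity shows that this quotient is
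$$\prod_{\alpha\in\Phi_J^+\setminus\Phi_{J_0}^+}(1-(zt)^\alpha)^{\mult\alpha},$$
which is continuous and does not vanish on the closed unit disc. Its inverse is thus holomorphic on a larger disc. The Taylor coefficients of the inverse dominate those of $\sum\mult(\alpha)(zt)^\alpha$, summed over the same roots. So $S_\omega(zt)<\infty$ for some $z>1$, which gives (2).

Let $\xi$ be the half-sum of the positive coroots of $J_0$, and $h'=h+\sigma\xi$ with $\sigma>0$ small. Then $\alpha_i(h')>0$ for $i\in J$, and the average of the $W_{J_0}$-orbit of $h'$ is $h$. The character of $V_J(\lambda)$ is convex and $W_J$-invariant, so its value at $h$ is at most its value at $h'$. Comparing with the Verma module, we get
$$S_\lambda(t)\le e^{\sigma\langle\lambda,\xi\rangle}\prod_{\alpha\in\Phi_J^+}(1-e^{-\alpha(h')})^{-\mult\alpha}.$$
The product is finite by (2), and (3) follows.
\end{proof}

\section{Markov chains on the set of dominant weights}\label{chains}
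\paragraph{\bf Harmonic functions}
Let $m_n(\lambda)=[V^{\otimes n}:V(\lambda)]$. A \emph{vertex} is a pair $(n,\lambda)$ with $m_n(\lambda)>0$. Its \emph{depth} is $n\omega-\lambda\in\N^I$, and has an admissible support. By (\ref{extremal}),
\begin{equation}\label{super}
m_{k+l}(\mu+\nu)\ge m_k(\mu)m_l(\nu).
\end{equation}
A nonnegative function $f$ on the vertices is \emph{harmonic} if $f(0,0)=1$ and
$$f(k,\mu)=\sum_\nu[V(\mu)\otimes V:V(\nu)]\,f(k+1,\nu).$$
It defines a Markov chain $(\Lambda_n)_{n\ge0}$ such that $\P(\Lambda_k=\mu)=m_k(\mu)f(k,\mu)$ and, for $k\le n$,
\begin{equation}\label{backward}
\P(\Lambda_k=\mu\mid\Lambda_n,\Lambda_{n+1},\dots)=m_k(\mu)K_{n,\Lambda_n}(k,\mu).
\end{equation}
The \emph{Martin boundary} is the set of pointwise limits of the functions $K_{n,\lambda_n}$, $(n,\lambda_n)$ being vertices. Here and below, $n$ may run through any sequence of integers tending to infinity.

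For $t\in T$, the normalized character
$$f_t(k,\mu)=\frac{t^{k\omega-\mu}S_\mu(t)}{S_\omega(t)^k}$$
is harmonic. We denote by $\P_t$ the law of its chain, and let $p_k^t(\mu)=m_k(\mu)f_t(k,\mu)$.

\medskip
\paragraph{\bf The drift}
For $t\in T$ with support $J$, we define
$$b(t)=\frac1{S_\omega(t)}\sum_\beta\dim V_{\omega-\beta}\,t^\beta\,\beta,\qquad s(t)=\log S_\omega(t)-\sum_{i\in J}b_i(t)\log t_i.$$
The vector $b(t)$ is finite by lemma \ref{conv}, and its support is $J$. We decompose $V_J(\omega)$ into $\alpha_i$-strings, at least one of which is nontrivial when $i\in J$. This shows that $\omega-b(t)$ is dominant, and that for $i\in J$
\begin{equation}\label{wall}
(\omega-b(t))(i)=0\iff t_i=1.
\end{equation}

\begin{lem}\label{lln}
Under $\P_t$, $(n\omega-\Lambda_n)/n$ converges in probability towards $b(t)$. Moreover there are vertices $(n,\mu_n)$, with depths in $\Z^J$, such that $\mu_n/n\to\omega-b(t)$ and $m_n(\mu_n)\ge e^{ns(t)-o(n)}$.
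\end{lem}
\begin{proof}
Lemma \ref{conv} gives $S_\lambda(t)\le C_\eta e^{\eta(n+|\beta|)}$ for $\lambda=n\omega-\beta$ and every $\eta>0$. Besides, $m_n(\lambda)\le\dim(V^{\otimes n})_\lambda$. Thus for small $v\in\R^J$ and small $\eta$,
$$\E_t\,e^{v\cdot(n\omega-\Lambda_n)}\le C_\eta e^{\eta n}\Big(\frac{S_\omega((t_ie^{v_i+\eta})_i)}{S_\omega(t)}\Big)^n.$$
We take $\limsup\frac1n\log$ and let $\eta\to0$. The resulting bound is a function of $v$ which vanishes at $0$ and has gradient $b(t)$ there. Markov's inequality gives the first assertion. Some box of side $o(n)$ around $nb(t)$ then carries half of the mass, so one of its vertices satisfies $p_n^t(\mu_n)\ge\frac12n^{-|J|}$. As $S_{\mu_n}(t)=e^{o(n)}$, the second assertion follows.
\end{proof}

We let
$$\overline\Delta=\{b\in\R_+^I:\ \omega-b\text{ is dominant}\},\qquad \Delta=\{b\in\overline\Delta:\ \supp b\text{ is admissible}\}.$$
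For $b\in\overline\Delta$, we define $b^\flat\in\Delta$ by erasing the non-admissible components of $\supp b$. The restriction of $b$ to such a component has nonpositive square norm, so the component is not of finite type. Consequently $\Delta=\overline\Delta$ when $\g$ is of finite or affine type. The next proposition extends a parametrization given in \cite{LT} for finite type.

\begin{prop}\label{drift}
The map $t\mapsto b(t)$ is a bijection from $T$ onto $\Delta$.
\end{prop}
\begin{proof}
Let $b\in\Delta$ have support $J$. For $u\in\R_+^J$, let $G(u)=\log S_\omega(t)+b\cdot u$, where $t$ has support $J$ and $t_i=e^{-u_i}$. The function $G$ is lower semicontinuous, at least $b\cdot u$, and finite when all the $u_i$ are large. So it has a minimizer, near which it is smooth by lemma \ref{conv}. At this point $d=b-b(t)$ is nonnegative and supported in $J_0=\{i:t_i=1\}$. For $i\in J_0$, (\ref{wall}) gives $d(i)=-(\omega-b)(i)\le0$. Hence $(d,d)\le0$, and $d=0$ because $J_0$ is of finite type. Injectivity follows from the strict convexity of $G$.
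\end{proof}

We denote by $b\mapsto t(b)$ the inverse map. For $J$ admissible, let $\Delta_J^\circ$ be the open subset of $\R^J$ defined by $b_i>0$ and $(\omega-b)(i)>0$ for $i\in J$.

\begin{lem}\label{reflect}
If $b\in\Delta$ has support $J$, there are $b'\in\Delta_J^\circ$ and $w\in W_J$ such that $(\omega-b')+w(\omega-b')=2(\omega-b)$.
\end{lem}
\begin{proof}
The set $J_0=\{i\in J:(\omega-b)(i)=0\}$ is of finite type by (\ref{wall}) and lemma \ref{conv}. Take for $w$ the longest element of $W_{J_0}$, and $b'=b-\sigma\sum_{\alpha\in\Phi_{J_0}^+}\alpha$ with $\sigma>0$ small.
\end{proof}

\section{Multiplicities in tensor powers}\label{estimates}
\paragraph{\bf Interior points}
We shall use the following result \cite[Theorem 1.6]{KK}. Let $\Sigma$ be a semigroup which generates the group $\Z^d$. Let $\mathcal C$ be a closed strictly convex cone which, apart from $0$, lies in the interior of the closed convex cone spanned by $\Sigma$. Then all but finitely many points of $\mathcal C\cap\Z^d$ belong to $\Sigma$.

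\begin{lem}\label{interior}
If $\beta_n\in\Z^J$ and $\beta_n/n\to b'\in\Delta_J^\circ$, then $(n,n\omega-\beta_n)$ is a vertex for $n$ large.
\end{lem}
\begin{proof}
By (\ref{super}), the pairs $(n,\beta)\in\N\times\Z^J$ such that $(n,n\omega-\beta)$ is a vertex form a semigroup $\Sigma$. By lemma \ref{lln} and proposition \ref{drift}, its closed cone contains $\{1\}\times\Delta_J^\circ$, and it contains elements whose highest weight $\mu$ has arbitrarily large labels on $J$. Given a weight $\omega-\beta$ of $V_J(\omega)$, (\ref{prv}) shows that $V(\mu+\omega-\beta)\subset V(\mu)\otimes V$ for such a $\mu$. So the group generated by $\Sigma$ contains all these $(1,\beta)$, and is $\Z\times\Z^J$. The quoted result applies.
\end{proof}

\paragraph{\bf Near a face}
Let $J$ be admissible. We denote by $\partial J$ the set of the nodes $i\notin J$ which are adjacent to $J$ or satisfy $\omega(i)>0$, and by $F$ the complement of $J\cup\partial J$. A vertex is \emph{pure} if its depth is in $\Z^J$. The labels of a pure vertex vanish on $F$. The depth of an impure vertex, whose support is admissible, has a positive coordinate in $\partial J$.

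For $\gamma\in\N^{I\setminus J}$ we let
$$\ell(\gamma)=\sum_{i\in\partial J}\gamma_i,\qquad M(\gamma)=\Big[\bigotimes_{i\in\partial J}V_F(-\alpha_i)^{\otimes\gamma_i}:V_F(-\gamma)\Big],$$
so that $M(0)=1$. We do not estimate $M(\gamma)$: it occurs in both of the following bounds and will cancel.

\begin{lem}\label{upper}
Let $t\in T$ have support $J$, let $C=\sum_{i\in\partial J}S_{-\alpha_i}(t)$, and let $\varepsilon>0$ with $\varepsilon C<1$. Let $(k_1,\mu_1),\dots,(k_p,\mu_p)$ be pure vertices with $\sum k_j=n$. If $\lambda=n\omega-\beta-\gamma$ is dominant, with $\beta\in\N^J$ and $\gamma\in\N^{I\setminus J}$, then
$$\Big[\bigotimes_jV(\mu_j):V(\lambda)\Big]\le\frac{M(\gamma)}{t^\beta\,\varepsilon^{\ell(\gamma)}(1-\varepsilon C)^p}\prod_jt^{k_j\omega-\mu_j}S_{\mu_j}(t).$$
\end{lem}
\begin{proof}
We apply lemma \ref{levi} to each factor, for the subset $L=J\cup F$. No node of $J$ is adjacent to $F$. So $V_L(\mu_j)=V_J(\mu_j)$, and for $i\in\partial J$ the module $V_L(-\alpha_i)$ is the outer tensor product of $V_J(-\alpha_i)$ and $V_F(-\alpha_i)$.

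As a $\g_F$-module, $\bigotimes V(\mu_j)$ is therefore a quotient of a direct sum of modules $\bigotimes_{i\in\partial J}V_F(-\alpha_i)^{\otimes\gamma'_i}$, twisted by one dimensional modules of weights $n\omega-\beta'$, $\beta'\in\N^J$. The numbers $A(\beta',\gamma')$ of summands satisfy
$$\sum A(\beta',\gamma')\,t^{\beta'}\varepsilon^{|\gamma'|}=(1-\varepsilon C)^{-p}\prod_jt^{k_j\omega-\mu_j}S_{\mu_j}(t).$$
A highest weight vector for $\g$ is one for $\g_F$. The weight $\lambda$ only occurs in the summands with $\beta'=\beta$ and $\gamma'=\gamma|_{\partial J}$, and each of them contains $V_F(\lambda)$ exactly $M(\gamma)$ times. So the multiplicity is at most $M(\gamma)A(\beta,\gamma|_{\partial J})$.
\end{proof}

\begin{prop}\label{lower}
Let $\lambda_n\in P_+$ be such that $n\omega-\lambda_n\in\N^I$ and $\lambda_n/n\to\omega-b$. Let $J=\supp b^\flat$ and $t=t(b^\flat)$, and let $\gamma_n$ be the restriction of $n\omega-\lambda_n$ to $I\setminus J$. Then $\ell(\gamma_n)=o(n)$ and
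$$m_n(\lambda_n)\ge M(\gamma_n)\,e^{ns(t)-o(n)}.$$
In particular, if $b$ has full support, then $(n,\lambda_n)$ is a vertex for $n$ large.
\end{prop}
\begin{proof}
By the definition of $b^\flat$, $b$ vanishes on $\partial J$, so $\ell:=\ell(\gamma_n)=o(n)$. We may assume $M(\gamma_n)\ge1$. Let $b'$ and $w$ be given by lemma \ref{reflect} for $b^\flat$. We fix a vertex $(k_0,\kappa_0)$ with $k_0\ge1$ whose depth has support $J$. Its labels on $\partial J$ are positive. We also fix $\eta\in(0,1/2)$, and let $j=\lfloor\eta n\rfloor$ and $n'=n-2j-k_0\ell$. We reach $\lambda_n$ in three steps.

First, let $(n',\mu)$ be the vertex given by lemma \ref{lln}, and let $\kappa_1=j\omega-\lfloor jb'\rfloor$. By lemma \ref{interior}, $(j,\kappa_1)$ is a vertex. So $m_{n'+j}(\mu+\kappa_1)\ge m_{n'}(\mu)$, and the labels of $\mu+\kappa_1$ on $\partial J$ are at least a positive multiple of $n$.

Secondly, for $i\in\partial J$, the image by $f_i$ of the highest weight vector of $V(\kappa_0)$ generates the $\g_F$-module $V_F(\kappa_0-\alpha_i)$. Hence $V(\kappa_0)^{\otimes\ell}$ contains $M(\gamma_n)$ independent vectors of weight $\ell\kappa_0-\gamma_n$ which are killed by the $e_i$, $i\in F$. For reasons of weight they are also killed by $e_i$ for $i\in J$, and by $e_i^{\ell+1}$ for $i\in\partial J$. By (\ref{prv}), for $n$ large, $\nu=\mu+\kappa_1+\ell\kappa_0-\gamma_n$ is dominant and
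$$m_{n-j}(\nu)\ge M(\gamma_n)\,m_{n'}(\mu).$$

Finally, $\lambda_n-\nu\in j\omega+\Z^J$, and $(\lambda_n-\nu)/j$ converges towards
$$2(\omega-b^\flat)-(\omega-b')=w(\omega-b').$$
By lemma \ref{interior}, $(j,w^{-1}(\lambda_n-\nu))$ is a vertex for $n$ large. Thus (\ref{extremal}) gives
$$m_n(\lambda_n)\ge m_{n-j}(\nu)\ge M(\gamma_n)\,e^{(1-2\eta)ns(t)-o(n)},$$
and $\eta$ is arbitrary.
\end{proof}

\paragraph{\bf Large depths in affine type}
In this paragraph $\g$ is affine, with null root $\delta$ and dual Coxeter number $h^\vee$. We denote by $\lev\lambda$ the level of $\lambda$, so that $\lev\omega>0$. Let $\tau_\varepsilon=(e^{-\varepsilon},\dots,e^{-\varepsilon})\in T$. By \cite[Proposition 10.10]{Kac},
$$S_\lambda(\tau_\varepsilon)=\prod_\alpha\Big(\frac{1-e^{-\varepsilon\langle\lambda+\rho,\alpha\rangle}}{1-e^{-\varepsilon\langle\rho,\alpha\rangle}}\Big)^{\mult\alpha},$$
where $\alpha$ runs over the positive coroots. Counted with multiplicities, these form finitely many arithmetic progressions directed by the canonical central element. Moreover $-\sum_{j\ge0}\log(1-e^{-\varepsilon(a+jd)})\sim\pi^2/(6d\varepsilon)$ for $a,d>0$. So there is $c_\infty>0$ such that, as $\varepsilon\to0$,
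\begin{equation}\label{cardy}
\varepsilon\log S_\lambda(\tau_\varepsilon)\to c_\lambda:=\frac{c_\infty\lev\lambda}{\lev\lambda+h^\vee},\qquad \sup_{\lambda\in P_+}\varepsilon\log S_\lambda(\tau_\varepsilon)\le c_\infty+o(1).
\end{equation}
We write $c=c_\omega$. If $(k,\mu)$ is a vertex and $k\ge2$, then $c_\mu<kc$.

\begin{lem}\label{string}
There are $k_1$ and $\lambda^*$ such that $(k_1,\lambda^*-a\delta)$ is a vertex for every $a\in\N$.
\end{lem}
\begin{proof}
Let $(k_1-1,\mu)$ be a vertex whose labels are all at least $2$, and let $v$ be the highest weight vector of $V$. For $a\ge1$ and $x\ne0$ in $\g_{-a\delta}$, one has $xv\ne0$ because $(\omega,\delta)\ne0$. As $3\alpha_i-a\delta$ is not a root, $e_i^3xv=0$ for all $i$. By (\ref{prv}), $\lambda^*=\mu+\omega$ is suitable.
\end{proof}

\begin{prop}\label{deep}
Let $(n,\lambda_n)$ be vertices and $E_n=|n\omega-\lambda_n|$. If $E_n/n\to\infty$, then
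$$\log m_n(\lambda_n)\ge(2-o(1))\sqrt{cnE_n}.$$
\end{prop}
\begin{proof}
Let $\varepsilon=\sqrt{cn/E_n}$, so that $E_n=cn/\varepsilon^2$ and $\sqrt{cnE_n}=cn/\varepsilon$. We fix $\eta\in(0,1/4)$ and an integer $k$ with $kc\eta^2/5>c_\infty$. By (\ref{cardy}), the sum $Y(\varepsilon)=\sum_\mu m_k(\mu)e^{-\varepsilon|k\omega-\mu|}$ satisfies
$$kc-c_\infty-o(1)\le\varepsilon\log Y(\varepsilon)\le kc+o(1).$$
We apply the upper bound at $(1\pm\eta/2)\varepsilon$. It shows that the terms for which $|k\omega-\mu|$ is outside $[1-\eta,1+\eta]\,kc/\varepsilon^2$ contribute at most $\exp((kc(1-\eta^2/5)+o(1))/\varepsilon)$, which is negligible. The number of remaining terms is polynomial in $1/\varepsilon$. So for $n$ large there is $\mu$ such that
$$|k\omega-\mu|\le(1+\eta)kc/\varepsilon^2,\qquad\log m_k(\mu)\ge(2-2\eta)kc/\varepsilon.$$

Let $N=\lfloor(1-2\eta)n/k\rfloor$, $j=n-Nk-k_1$ and $\nu=\lambda_n-N\mu-\lambda^*$. Then $\eta n\le j\le n$ and $|j\omega-\nu|\ge\eta E_n-O(1)$. As $\nu$ has positive level, $\nu=w\kappa'$ with $w\in W$ and $\kappa'\in P_+\cap(j\omega+\Z^I)$.

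A dominant weight of level $O(n)$ has labels $O(n)$, so the labels of $\nu$ and $\kappa'$ are $O(n)$. The vectors of $\R^I$ with zero labels are the multiples of $\delta$. Therefore
$$\nu=j\omega-a'\delta+O(n),\qquad\kappa'=j\omega-a''\delta+O(n),$$
with errors in $\R^I$, and $a'/n\to\infty$. The equality $(\nu,\nu)=(\kappa',\kappa')$ reads $j(a'-a'')=O(n^2)$. Hence $a''/n\to\infty$ as well.

We can thus choose $a\in\N$ such that, for $\kappa=\kappa'+a\delta$, the coordinates of $(j\omega-\kappa)/j$ stay in a compact subset of $(0,\infty)$. Proposition \ref{lower}, applied along subsequences, shows that $(j,\kappa)$ is a vertex for $n$ large. Since $w\delta=\delta$,
$$\lambda_n=N\mu+(\lambda^*-a\delta)+w\kappa.$$
By (\ref{super}), lemma \ref{string} and (\ref{extremal}), $m_n(\lambda_n)\ge m_k(\mu)^N$. So
$$\log m_n(\lambda_n)\ge(2-2\eta)(1-2\eta-o(1))\,cn/\varepsilon,$$
and $\eta$ is arbitrary.
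\end{proof}

\section{The Martin boundary}\label{martin}
\paragraph{\bf Blocks}
We fix $k\ge1$ and let $N=\lfloor n/k\rfloor$. For a vertex $(n,\lambda)$, we define a probability measure on $N$-tuples of highest weights by
$$Q_{n,\lambda}(\mu_1,\dots,\mu_N)=\frac{\prod_jm_k(\mu_j)}{m_n(\lambda)}\Big[V(\mu_1)\otimes\dots\otimes V(\mu_N)\otimes V^{\otimes(n-Nk)}:V(\lambda)\Big].$$
By commutativity of the tensor product, each of its marginals is $m_k(\cdot)K_{n,\lambda}(k,\cdot)$. Let $Z_\mu$ be the number of indices $j$ such that $\mu_j=\mu$. Jensen's inequality gives, for $v\in\R$,
\begin{equation}\label{jensen}
v\,m_k(\mu)K_{n,\lambda}(k,\mu)\le\frac1N\log Q_{n,\lambda}(e^{vZ_\mu}).
\end{equation}
Evaluating characters at $t\in T$, one also gets
\begin{equation}\label{indep}
\sum_\lambda p_n^t(\lambda)\,Q_{n,\lambda}(\mu_1,\dots,\mu_N)=\prod_jp_k^t(\mu_j).
\end{equation}

\paragraph{\bf The main theorems}
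In the first theorem, $\g$ is of any symmetrizable type.

\begin{theo}\label{ratio}
Let $(n,\lambda_n)$ be vertices such that $\lambda_n/n\to\omega-b$, and let $t=t(b^\flat)$. Then for every vertex $(k,\mu)$,
$$\lim_{n\to\infty}\frac{[V(\mu)\otimes V^{\otimes(n-k)}:V(\lambda_n)]}{[V^{\otimes n}:V(\lambda_n)]}=\frac{t^{k\omega-\mu}S_\mu(t)}{S_\omega(t)^k}.$$
\end{theo}
\begin{proof}
We keep the notation of proposition \ref{lower} and write $Q=Q_{n,\lambda_n}$. If $Q(\mu_1,\dots,\mu_N)>0$, the sum of the depths of the $(k,\mu_j)$ is at most $n\omega-\lambda_n$ in each coordinate. So at most $\ell(\gamma_n)=o(n)$ of them are impure.

Let us prescribe the set $B$ of impure indices, and the pure weights $\mu_j$ for $j\notin B$. To bound the probability of this event, we replace each impure block by $V^{\otimes k}$. We then apply lemma \ref{upper} to the $V(\mu_j)$, $j\notin B$, and to the remaining copies of $V$. The probability is at most
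$$\frac{M(\gamma_n)\,S_\omega(t)^n}{m_n(\lambda_n)\,t^{n\omega-\lambda_n-\gamma_n}\,\varepsilon^{\ell(\gamma_n)}(1-\varepsilon C)^n}\prod_{j\notin B}p_k^t(\mu_j).$$
By proposition \ref{lower}, the fraction is at most $(1-\varepsilon C)^{-n}e^{o(n)}$ for every small $\varepsilon$. So the probability is at most $e^{o(n)}\prod_{j\notin B}p_k^t(\mu_j)$, uniformly in the prescribed data.

There are $e^{o(n)}$ possible sets $B$, and $p_k^t$ is a probability measure carried by the pure vertices. Thus for $(k,\mu)$ pure and $v\in\R$,
$$Q(e^{vZ_\mu})\le e^{o(n)}\big(1+(e^v-1)p_k^t(\mu)\big)^N.$$
By (\ref{jensen}), any limit point $x$ of $m_k(\mu)K_{n,\lambda_n}(k,\mu)$ satisfies
$$vx\le\log\big(1+(e^v-1)p_k^t(\mu)\big),\qquad v\in\R.$$
Letting $v\to0$ from both sides gives $x=p_k^t(\mu)$. These limits have total mass $1$. So the kernel tends to $0$ at the impure vertices, which is the value of $f_t$ there.
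\end{proof}

We denote by $f_\infty$ the function equal to $1$ at the vertices $(0,0)$ and $(1,\omega)$, and to $0$ elsewhere. It is not harmonic.

\begin{theo}\label{affine}
Suppose that $\g$ is affine, and let $(n,\lambda_n)$ be vertices.
\begin{enumerate}
\item $K_{n,\lambda_n}$ converges pointwise if and only if $(n\omega-\lambda_n)/n$ converges in the one-point compactification $\Delta\cup\{\infty\}$.
\item If the limit is $b\in\Delta$, the kernel converges towards $f_{t(b)}$. If it is $\infty$, the kernel converges towards $f_\infty$.
\item This defines a homeomorphism from $\Delta\cup\{\infty\}$ onto the Martin boundary.
\end{enumerate}
\end{theo}
\begin{proof}
As $\Delta=\overline\Delta$, the first half of (2) is theorem \ref{ratio}. For the second half, let $t=\tau_\varepsilon$, with $\varepsilon$ as in the proof of proposition \ref{deep}. That proposition and (\ref{cardy}) give
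$$-\log p_n^t(\lambda_n)\le n\log S_\omega(t)+\varepsilon E_n-\log m_n(\lambda_n)\le o(n/\varepsilon).$$
Let $(k,\mu)$ be a vertex with $k\ge2$, and let $\theta=(kc-c_\mu)/2>0$. By (\ref{cardy}), $p_k^t(\mu)\le e^{-\theta/\varepsilon}$ for $n$ large. For $v=\theta/\varepsilon$, (\ref{indep}) then gives
$$Q_{n,\lambda_n}(e^{vZ_\mu})\le2^N/p_n^t(\lambda_n).$$
By (\ref{jensen}), $\theta\,m_k(\mu)K_{n,\lambda_n}(k,\mu)\le\varepsilon\log2+o(1)$, which tends to $0$. This proves (2).

By lemma \ref{lln}, the functions $f_{t(b)}$ are pairwise distinct and every $b\in\Delta$ is the limit of a sequence of normalized depths. So is $\infty$, since $\Delta$ is unbounded. Assertion (1) follows by compactness, and the map in (3) is bijective. It is continuous by (2) and a diagonal argument, hence it is a homeomorphism.
\end{proof}

The ergodic method of \cite{VK} now shows that $f_\infty$ is the only point of the Martin boundary which is not an extremal harmonic function.

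\begin{cor}
If $\g$ is affine, every harmonic function is $\int_\Delta f_{t(b)}\,\pi(db)$ for a unique probability measure $\pi$.
\end{cor}
\begin{proof}
Consider the chain of a harmonic function $f$. By (\ref{backward}) and the backward martingale theorem, $m_k(\mu)K_{n,\Lambda_n}(k,\mu)$ converges almost surely towards the conditional probability of $\{\Lambda_k=\mu\}$ given the tail $\sigma$-field. These limits add up to $1$ for each $k$. By theorem \ref{affine}, $(n\omega-\Lambda_n)/n$ converges almost surely towards some $b\in\Delta$, and $f=\E f_{t(b)}$. By lemma \ref{lln}, any representing measure is the law of this limit.
\end{proof}

\section{The Markov chain on the alcoves}\label{alcoves}
Let $\g$ be affine and $q\in(0,1)$. The set
$$T_q=\{t\in(0,1]^I:\ t^\delta=q\}$$
is contained in $T$. We denote by a bar the projection modulo $\delta$. Under $\P_t$, $t\in T_q$, the process $(\bar\Lambda_n)$ is a Markov chain which lives at time $n$ on a finite alcove of level $n\lev\omega$. It was introduced by M. Defosseux \cite{D1,D2}. One has
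$$\P_t(\Lambda_k=\mu\mid\bar\Lambda_n=\bar\lambda)=m_k(\mu)\bar K_{n,\lambda}(k,\mu),$$
where
$$\bar K_{n,\lambda}(k,\mu)=\frac{\sum_{a\in\Z}q^a\,[V(\mu)\otimes V^{\otimes(n-k)}:V(\lambda-a\delta)]}{\sum_{a\in\Z}q^a\,m_n(\lambda-a\delta)}.$$
This quotient of branching functions depends on $\lambda$ only through $\bar\lambda$. It is the Martin kernel of the projected chain, up to a factor which depends only on $(k,\mu)$. Let $\mathcal A$ be the closed alcove formed by the classes of the dominant elements of $\omega+\R^I$.

\begin{theo}
The map $t\mapsto\overline{\omega-b(t)}$ is a homeomorphism from $T_q$ onto $\mathcal A$. For vertices $(n,\lambda_n)$, the kernel $\bar K_{n,\lambda_n}$ converges if and only if $\bar\lambda_n/n$ does, and its limit is $f_t$ for the corresponding $t\in T_q$. Thus the Martin boundary of the projected chain is $\mathcal A$.
\end{theo}
\begin{proof}
Let $b\in\R^I$ with $\omega-b$ dominant. We minimize the function $G$ of the proof of proposition \ref{drift}, with $J=I$, over the simplex $\{u\in\R_+^I:\delta\cdot u=-\log q\}$. At the minimizer, $b-b(t)=d+a\delta$ with $a\in\R$, and $d$ nonnegative and supported in $\{i:t_i=1\}$. The labels of $\delta$ vanish, so $d=0$ as before. The map is thus onto. It is injective by strict convexity, and it is continuous on the compact set $T_q$.

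Suppose that $\bar\lambda_n/n\to\overline{\omega-b(t)}$. After translating $\lambda_n$ by an element of $\Z\delta$, we may assume that $\lambda_n/n\to\omega-b(t)$. As $b(t)$ has full support, proposition \ref{lower} gives
$$\P_t(\bar\Lambda_n=\bar\lambda_n)\ge p_n^t(\lambda_n)\ge e^{-o(n)}.$$
Let $Q$ be the average of the measures $Q_{n,\Lambda_n}$ under $\P_t(\,\cdot\mid\bar\Lambda_n=\bar\lambda_n)$. Its marginals are $m_k(\cdot)\bar K_{n,\lambda_n}(k,\cdot)$, and $Q\le e^{o(n)}(p_k^t)^{\otimes N}$ by (\ref{indep}). The end of the proof of theorem \ref{ratio} shows that $\bar K_{n,\lambda_n}\to f_t$. The converse follows from the compactness of $\mathcal A$, the functions $f_t$ being pairwise distinct.
\end{proof}

\begin{thebibliography}{00}
\bibitem{Bi} {\sc Ph. Biane,} {\it Quantum random walk on the dual of $SU(n)$,} Probab. Theory Related Fields 89, 117--129, 1991.
\bibitem{Co} {\sc B. Collins,} {\it Martin boundary theory of some quantum random walks,} Ann. Inst. H. Poincar\'e Probab. Statist. 40, 367--384, 2004.
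\bibitem{Cs} {\sc I. Csisz\'ar,} {\it Sanov property, generalized $I$-projection and a conditional limit theorem,} Ann. Probab. 12, 768--793, 1984.
\bibitem{D1} {\sc M. Defosseux,} {\it The affine Lie algebra $\hat{\mathfrak{sl}}_2(\mathbb C)$ and a conditioned space-time Brownian motion,} arXiv preprint, 2014.
\bibitem{D2} {\sc M. Defosseux,} {\it Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers,} Probab. Theory Related Fields 165, 649--665, 2016.
\bibitem{Du} {\sc N. G. Duffield,} {\it A large deviation principle for the reduction of product representations,} Proc. Amer. Math. Soc. 109, 503--515, 1990.
\bibitem{Ha} {\sc D. Handelman,} {\it Positive polynomials and product type actions of compact groups,} Mem. Amer. Math. Soc. 54, no. 320, 1985.
\bibitem{Kac} {\sc V. G. Kac,} {\it Infinite dimensional Lie algebras,} third edition, Cambridge University Press, 1990.
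\bibitem{KK} {\sc K. Kaveh and A. G. Khovanskii,} {\it Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory,} Ann. of Math. 176, 925--978, 2012.
\bibitem{LLP} {\sc C. Lecouvey, E. Lesigne and M. Peign\'e,} {\it Conditioned random walks from Kac-Moody root systems,} arXiv:1306.3082.
\bibitem{LT} {\sc C. Lecouvey and P. Tarrago,} {\it Central measures on multiplicative graphs, representations of Lie algebras and weight polytopes,} arXiv:1609.00138.
\bibitem{PRV} {\sc K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,} {\it Representations of complex semi-simple Lie groups and Lie algebras,} Ann. of Math. 85, 383--429, 1967.
\bibitem{PR} {\sc O. Postnova and N. Reshetikhin,} {\it On multiplicities of irreducibles in large tensor product of representations of simple Lie algebras,} arXiv:1812.11236.
\bibitem{TZ} {\sc T. Tate and S. Zelditch,} {\it Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers,} J. Funct. Anal. 217, 402--447, 2004.
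\bibitem{VK} {\sc A. M. Vershik and S. V. Kerov,} {\it Asymptotic theory of characters of the symmetric group,} Funct. Anal. Appl. 15, 246--255, 1981.
\end{thebibliography}
\end{document}
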